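\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\cD}{\mathcal{D}}

\title[A short proof of upper bounds for Poincar\'e constants]{A short proof of upper bounds for higher-order Poincar\'e constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35P15, 53C23, 58J50}
\keywords{Poincar\'e constant; Eigenvalue of the Laplacian; Test function}

\begin{document}

\begin{abstract}
Funano and Sakurai bounded the higher-order $p$-Poincar\'e constants of a compact weighted manifold in terms of the measures and the mutual distances of subsets. We prove their estimates by inserting one explicit function of the distance into the Rayleigh quotient. The argument needs no concentration inequality, iteration or limiting procedure. It also gains a factor $1/p$ in front of the logarithmic term, which is of the optimal order.
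\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected compact Riemannian manifold with distance $d$ and volume measure $v_g$. We equip it with a probability measure $m=e^{-f}v_g$, where $f\in C^\infty(M)$, and call $(M,m)$ a weighted Riemannian manifold. We fix an integer $k\geq 1$ and an exponent $p\in[1,\infty)$. The aim of this note is a short and self-contained proof of the upper bounds for Poincar\'e constants due to Funano--Sakurai \cite{FS2}.

\subsection{Closed manifolds}

Suppose that $\partial M=\emptyset$. Following \cite{FS2}, the \textit{$k$-th $p$-Poincar\'e constant} is
\begin{equation}\label{eq:nu}
\nu_{k,p}(M,m):=\inf_{L_k}\sup_{\phi\in L_k\setminus\{0\}}
\frac{\int_M\Vert\nabla\phi\Vert^p\,dm}{\int_M\vert\phi-\int_M\phi\,dm\vert^p\,dm},
\end{equation}
where $L_k$ runs over the $k$-dimensional subspaces of $W^{1,p}(M,m)$ that contain no non-zero constant. For $p=2$ this is the $k$-th positive eigenvalue of the weighted Laplacian. For a finite family $\{A_\alpha\}$ of Borel sets we write
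\begin{equation*}
\cD(\{A_\alpha\}):=\min_{\alpha\neq\beta}d(A_\alpha,A_\beta),\qquad
Q(\{A_\alpha\}):=\max_{\alpha}\frac{1-\sum_{\beta\neq\alpha}m(A_\beta)}{m(A_\alpha)},
\end{equation*}
where $d(A,B):=\inf\{d(x,y)\mid x\in A,\ y\in B\}$. We always assume that the sets have positive measure and positive mutual distances, since otherwise the bounds below are read as $+\infty$. In particular $Q(\{A_\alpha\})\geq 1$.

\begin{thm}\label{thm:main}
Let $(M,m)$ be a closed weighted Riemannian manifold, and let $A_0,\dots,A_k\subset M$ be Borel sets. Then
\begin{equation}\label{eq:main}
\nu_{k,p}(M,m)^{\frac1p}\leq\frac{2}{\cD(\{A_\alpha\})}\Big(1+\frac1p\log Q(\{A_\alpha\})\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:FS}
\nu_{k,p}(M,m)^{\frac1p}\leq\frac{2}{\cD(\{A_\alpha\})}\max_{\alpha=0,\dots,k}\log\frac{e(1-\sum_{\beta\neq\alpha}m(A_\beta))}{m(A_\alpha)}.
\end{equation}
\end{thm}

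Inequality \eqref{eq:FS} is Theorem 1.1 in \cite{FS2}. It follows from \eqref{eq:main} because the maximum in \eqref{eq:FS} equals $1+\log Q(\{A_\alpha\})$ and $1/p\leq 1$.

\begin{rem}
For $p=2$, estimates of this kind go back to Gromov--Milman \cite{GM} when $k=1$. For all $k$, Chung--Grigor'yan--Yau \cite{CGY1,CGY2} used the heat kernel to obtain
\begin{equation}\label{eq:CGY}
\nu_{k,2}(M,m)^{\frac12}\leq\frac{1}{\cD(\{A_\alpha\})}\max_{\alpha\neq\beta}\log\frac{e}{m(A_\alpha)m(A_\beta)}.
\end{equation}
Friedman--Tillich \cite{FT} sharpened this by transferring a bound from graphs to manifolds. Gozlan--Herry \cite{GH} proved related estimates by iterating the min-max principle. We return to \eqref{eq:CGY} in Remark \ref{rem:compare}.
\end{rem}

Let us describe the method. The proof of \eqref{eq:FS} in \cite{FS2}, which is the only earlier one that we know of, passes to the Dirichlet Poincar\'e constants of disjoint neighborhoods of the $A_\alpha$. It controls these indirectly through a boundary concentration inequality, which is in turn proved by an iteration over parallel sets (see also \cite{FS1}). We keep the disjoint neighborhoods and the standard linear algebra of \cite{FS2}, and replace all the rest by the function
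\begin{equation}\label{eq:h}
h(t):=\begin{cases}0&\text{if }t\leq 0,\\ t&\text{if }0\leq t\leq 1,\\ e^{t-1}&\text{if }t\geq 1.\end{cases}
\end{equation}
It satisfies $(h')^p\leq 1+h^p$ on $(0,\infty)$. Suppose that a test function rises along $h$ from the edge of a neighborhood of $A$ and is constant on $A$. After scaling, its $p$-energy exceeds the integral of its $p$-th power over the transition region by at most the measure of that region. We choose the constant value on $A$ large enough to pay for this excess. As $h$ grows exponentially, that value is reached in logarithmic time.

\begin{rem}
Exponential functions of the distance are classical test functions in Brooks' bound of the spectrum by the volume growth \cite{Br}. Its versions for the $p$-Laplacian \cite{KM,LMS} already display the factor $1/p$. Closest to ours is the function of Haeseler--Keller--Wojciechowski \cite{HKW}, which is constant on a ball and has the profile $e^t-1$ on a surrounding annulus. Those results are asymptotic as the radius tends to infinity. The point of the profile \eqref{eq:h} is that it gives the required constant at every radius and for every $p$.
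\end{rem}

\subsection{Compact manifolds with boundary}

Suppose now that $\partial M\neq\emptyset$. The \textit{$k$-th Dirichlet $p$-Poincar\'e constant} is
\begin{equation}\label{eq:nuD}
\nu^D_{k,p}(M,m):=\inf_{L_k}\sup_{\phi\in L_k\setminus\{0\}}
\frac{\int_M\Vert\nabla\phi\Vert^p\,dm}{\int_M\vert\phi\vert^p\,dm},
\end{equation}
where $L_k$ runs over the $k$-dimensional subspaces of $W^{1,p}_0(M,m)$. Let $\cD^\partial(\{A_\alpha\})$ be the least of the numbers $d(A_\alpha,A_\beta)$ with $\alpha\neq\beta$ and $d(A_\alpha,\partial M)$. We assume again that it is positive. The same test functions give the following.

\begin{thm}\label{thm:boundary}
Let $(M,m)$ be a compact weighted Riemannian manifold with boundary, and let $A_1,\dots,A_k\subset M$ be Borel sets. Then
\begin{equation*}
\nu^D_{k,p}(M,m)^{\frac1p}\leq\frac{2}{\cD^\partial(\{A_\alpha\})}\Big(1+\frac1p\log Q(\{A_\alpha\})\Big).
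\end{equation*}
\end{thm}

Replacing the factor $1/p$ by $1$ gives Theorem 1.2 in \cite{FS2}.

\subsection{Organization}

Section \ref{sec:pre} recalls basic facts on Lipschitz functions. Section \ref{sec:closed} contains the whole proof of Theorem \ref{thm:main}, and Section \ref{sec:Dirichlet} that of Theorem \ref{thm:boundary}. Section \ref{sec:sharp}, on which the proofs do not depend, shows that the factor $1/p$ is of the right order.

\section{Preliminaries}\label{sec:pre}

We use only the following standard facts (see \cite{EG}, applied in charts). A Lipschitz function on $M$ is differentiable almost everywhere, and belongs to $W^{1,p}(M,m)$ with its pointwise gradient as weak gradient. It belongs to $W^{1,p}_0(M,m)$ if its support does not meet $\partial M$. Note that the gradient is zero at every interior point of differentiability where the function takes its maximum or minimum.

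For a non-empty set $A\subset M$, the function $d(\cdot,A)$ is $1$-Lipschitz, so $\Vert\nabla d(\cdot,A)\Vert\leq 1$ almost everywhere. We put
\[
U_r(A):=\{x\in M\mid d(x,A)<r\}.
\]

\section{Upper bounds for Poincar\'e constants}\label{sec:closed}

\subsection{Key lemma}

In this subsection $M$ may have a boundary.

\begin{lem}\label{lem:key}
Let $A\subset M$ be a Borel set with $m(A)>0$. Let $r>0$ and $Q\geq 1$ satisfy $m(U_r(A))\leq Q\,m(A)$, and put $\ell:=1+\frac1p\log Q$. Then
\[
\phi(x):=h\Big(\ell-\frac{\ell}{r}\,d(x,A)\Big)
\]
is a non-negative Lipschitz function which is positive exactly on $U_r(A)$. Its gradient vanishes almost everywhere outside $U_r(A)$, and
\begin{equation*}
\int_M\Vert\nabla\phi\Vert^p\,dm\leq\Big(\frac{\ell}{r}\Big)^p\int_M\phi^p\,dm.
\end{equation*}
\end{lem}

\begin{proof}
Write $U:=U_r(A)$. The function $h$ is non-decreasing, Lipschitz on $(-\infty,\ell]$, and positive exactly on $(0,\infty)$. Hence $\phi$ is Lipschitz and positive exactly on $U$. It takes its minimum $0$ on $M\setminus U$ and its maximum $h(\ell)=Q^{1/p}$ on $A$. So $\nabla\phi=0$ almost everywhere outside $U\setminus A$.

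On $(0,\infty)$ the function $h$ is $C^1$ with $h'=\max\{1,h\}$. By the chain rule, $\Vert\nabla\phi\Vert^p\leq(\ell/r)^p(1+\phi^p)$ almost everywhere on $U$. Therefore
\begin{align*}
\Big(\frac{r}{\ell}\Big)^p\int_M\Vert\nabla\phi\Vert^p\,dm
&\leq m(U\setminus A)+\int_{U\setminus A}\phi^p\,dm\\
&\leq Q\,m(A)+\int_{U\setminus A}\phi^p\,dm=\int_M\phi^p\,dm.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r:=\cD(\{A_\alpha\})/2$, $Q:=Q(\{A_\alpha\})$ and $\ell:=1+\frac1p\log Q$. By the triangle inequality the sets $U_r(A_\alpha)$ are pairwise disjoint. Hence
\[
m(U_r(A_\alpha))\leq 1-\sum_{\beta\neq\alpha}m(A_\beta)\leq Q\,m(A_\alpha),
\]
and Lemma \ref{lem:key} provides a function $\phi_\alpha$ for each $A_\alpha$. Both $\phi_\alpha$ and $\nabla\phi_\alpha$ vanish almost everywhere outside $U_r(A_\alpha)$. Thus $\phi_0,\dots,\phi_k$ span a space $L$ of dimension $k+1$, and every $\phi=\sum_\alpha c_\alpha\phi_\alpha\in L$ satisfies
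\begin{equation}\label{eq:span}
\begin{split}
\int_M\Vert\nabla\phi\Vert^p\,dm&=\sum_\alpha\vert c_\alpha\vert^p\int_M\Vert\nabla\phi_\alpha\Vert^p\,dm\\
&\leq\Big(\frac{\ell}{r}\Big)^p\sum_\alpha\vert c_\alpha\vert^p\int_M\phi_\alpha^p\,dm=\Big(\frac{\ell}{r}\Big)^p\int_M\vert\phi\vert^p\,dm.
\end{split}
\end{equation}
Since $\int_M\phi_0\,dm>0$, the functions of mean zero in $L$ form a subspace of dimension $k$, and it contains no non-zero constant. Taking it as $L_k$ in \eqref{eq:nu}, we obtain $\nu_{k,p}(M,m)\leq(\ell/r)^p$. This is \eqref{eq:main}.
\end{proof}

Funano--Sakurai also consider the \textit{modified Poincar\'e constant}
\begin{equation*}
\widehat\nu_{k,p}(M,m):=\inf_{L_{k+1}}\sup_{\phi\in L_{k+1}\setminus\{0\}}\frac{\int_M\Vert\nabla\phi\Vert^p\,dm}{\int_M\vert\phi\vert^p\,dm},
\end{equation*}
where $L_{k+1}$ runs over the $(k+1)$-dimensional subspaces of $W^{1,p}(M,m)$. Since \eqref{eq:span} holds on all of $L$, we have also proved the following, which contains Theorem 3.4 in \cite{FS2}.

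\begin{cor}\label{cor:modified}
In the setting of Theorem \ref{thm:main},
\begin{equation}\label{eq:modified}
\widehat\nu_{k,p}(M,m)^{\frac1p}\leq\frac{2}{\cD(\{A_\alpha\})}\Big(1+\frac1p\log Q(\{A_\alpha\})\Big).
\end{equation}
\end{cor}

\begin{rem}\label{rem:compare}
As observed in \cite{FS2}, neither of the bounds \eqref{eq:FS} and \eqref{eq:CGY} is always the smaller one for $p=2$. The bound \eqref{eq:main} implies both. Indeed, let $\alpha$ attain the maximum in $Q(\{A_\alpha\})$, and take any $\beta\neq\alpha$. Then
\[
Q(\{A_\alpha\})\leq\frac{1-m(A_\beta)}{m(A_\alpha)}\leq\frac{1}{4\,m(A_\alpha)m(A_\beta)}.
\]
So \eqref{eq:main} gives \eqref{eq:CGY} with $e^2/4$ in place of $e$, and $e^2/4<e$. We do not claim to recover the finer estimate of \cite{FT}.
\end{rem}

\section{Upper bounds for Dirichlet Poincar\'e constants}\label{sec:Dirichlet}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
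Put $r:=\cD^\partial(\{A_\alpha\})/2$, and define $Q$, $\ell$ and $\phi_1,\dots,\phi_k$ as in the proof of Theorem \ref{thm:main}. The sets $U_r(A_\alpha)$ are again pairwise disjoint, so \eqref{eq:span} holds on the $k$-dimensional span of $\phi_1,\dots,\phi_k$. The support of $\phi_\alpha$ lies within distance $r$ of $A_\alpha$, while $d(A_\alpha,\partial M)\geq 2r$. Hence this span is contained in $W^{1,p}_0(M,m)$, and \eqref{eq:nuD} gives $\nu^D_{k,p}(M,m)\leq(\ell/r)^p$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We test the coefficient of the logarithm against the two-sided exponential weight, the usual extremal example for exponential concentration.

\begin{prop}
Fix $p\in[1,\infty)$ and let $k=1$. There are weighted circles $(M,m_\kappa)$, $\kappa\geq1$, and sets $A_0,A_1\subset M$ with $\cD(\{A_\alpha\})=2$ such that, as $\kappa\to\infty$,
\begin{gather*}
\log Q(\{A_\alpha\})=\kappa+O(1),\\
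\widehat\nu_{1,p}(M,m_\kappa)^{\frac1p}\geq(1-o(1))\frac{\kappa}{p},\qquad
\nu_{1,p}(M,m_\kappa)^{\frac1p}\geq(1-o(1))\frac{\kappa}{2p}.
\end{gather*}
Thus the coefficient $1/p$ is optimal in \eqref{eq:modified}, and optimal up to a factor $2$ in \eqref{eq:main}.
\end{prop}

\begin{proof}
Let $M$ be the interval $[-3,3]$ with its endpoints identified. Put $A_0:=[1,2]$ and $A_1:=[-2,-1]$, so that $d(A_0,A_1)=2$. Choose $f_\kappa\in C^\infty(M)$ with $\big\vert f_\kappa(x)-\kappa\vert x\vert\big\vert\leq 1/\kappa$, and let $m_\kappa$ be the probability measure proportional to $e^{-f_\kappa}dx$. Both $m_\kappa(A_0)$ and $m_\kappa(A_1)$ equal $(\frac12+o(1))e^{-\kappa}$, which gives the first assertion.

Let $\phi\in W^{1,p}(M,m_\kappa)$, so that $\phi$ is absolutely continuous, and suppose that $\phi(0)=0$. We integrate by parts on $[0,3]$ and on $[-3,0]$. The boundary terms are non-positive, so
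\[
\kappa\int_{-3}^3\vert\phi\vert^pe^{-\kappa\vert x\vert}\,dx\leq p\int_{-3}^3\vert\phi\vert^{p-1}\vert\phi'\vert\,e^{-\kappa\vert x\vert}\,dx.
\]
By H\"older's inequality and the choice of $f_\kappa$, we get the Hardy inequality
\begin{equation}\label{eq:Hardy}
\int_M\vert\phi'\vert^p\,dm_\kappa\geq e^{-2/\kappa}\Big(\frac{\kappa}{p}\Big)^p\int_M\vert\phi\vert^p\,dm_\kappa.
\end{equation}
Every two-dimensional subspace contains a non-zero function vanishing at $0$. This proves the lower bound for $\widehat\nu_{1,p}$. For an arbitrary $\phi$, the triangle inequality and H\"older's inequality give
\[
\Big\Vert\phi-\int_M\phi\,dm_\kappa\Big\Vert_{L^p(m_\kappa)}\leq 2\,\Vert\phi-\phi(0)\Vert_{L^p(m_\kappa)}.
\]
Applying \eqref{eq:Hardy} to $\phi-\phi(0)$ proves the lower bound for $\nu_{1,p}$.
\end{proof}

\end{document}
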